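\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{assertion}[theorem]{Assertion}

\newcommand{\mcg}{matching covered graph}
\newcommand{\ce}{cycle-extendable}
\newcommand{\ov}{\overline}

\title{On cycle-extendable braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz (1987) showed that cutting a matching covered graph along its tight
cuts always ends in the same list of bricks (nonbipartite) and braces
(bipartite). A matching covered graph is cycle-extendable if deleting the
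vertices of any even cycle leaves a graph with a perfect matching.

The bipartite cycle-extendable graphs have been studied since the work of Guo
and Zhang (1994), but have been characterized only under a further hypothesis,
such as being planar, Pfaffian or cubic. Gorsky and Kuske (2026) conjectured
that the only cycle-extendable braces are the complete bipartite ones.

We prove this conjecture. Our Main Theorem describes all bipartite
cycle-extendable graphs. The simple $3$-connected ones are the graphs $K_{t,t}$
and the cubic graphs obtained by splicing copies of $K_{3,3}$; the others arise
from these and from $4$-cycles by gluing along edges.

It follows that bipartite cycle-extendable graphs can be recognized in
polynomial time. We also reduce the recognition problem for arbitrary graphs,
posed by Dalwadi, Pause, Diwan and Kothari (2025), to the case of bricks, and we
solve it for Pfaffian graphs.
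\end{abstract}

\section{Matching covered graphs}

Our graphs are finite and loopless, and may have multiple edges. We call a graph
\emph{matchable} when it admits a perfect matching; this includes the graph with
no vertices. A connected graph with at least one edge is \emph{matching covered}
when every edge extends to a perfect matching. In a connected bipartite graph,
the \emph{colour} of a vertex is the class of the bipartition that contains it.
Proofs of the standard facts quoted in this section can be found in
\cite{lopl86,lumu24}.

\begin{proposition}\label{prp:basic}
A \mcg\ of order four or more is $2$-connected. If $p$ and $q$ are vertices of
different colours in a bipartite \mcg\ $G$, then $G-p-q$ is matchable.
\end{proposition}

A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ is matchable. The edges of
an even cycle split into two perfect matchings of that cycle, which we call its
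\emph{halves}. If the cycle is conformal, then each half extends to a perfect
matching of $G$.

\subsection{Tight cut decompositions}

Let $X$ be a nonempty proper subset of $V(G)$, with complement $\ov X$. The
\emph{cut} $\partial(X)$ consists of the edges between its two \emph{shores},
$X$ and $\ov X$. It is \emph{trivial} if one shore has a single vertex, and a
\emph{$3$-cut} if it has three edges. Shrinking $X$ to a vertex $x$ gives the
graph $G/X$, and shrinking $\ov X$ to a vertex $\ov x$ gives $G/\ov X$. These are
the two \emph{contractions} of the cut. A cut of a matchable graph is
\emph{tight} if every perfect matching has exactly one edge in it.

\begin{proposition}\label{prp:contractions}
In a \mcg, both contractions of a tight cut are matching covered, and both shores
induce connected subgraphs. If both contractions of some cut of a graph $G$ are
matching covered, then so is $G$.
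\end{proposition}

A \mcg\ whose tight cuts are all trivial is a \emph{brace} if it is bipartite,
and a \emph{brick} if it is not. Contracting nontrivial tight cuts for as long as
possible turns any \mcg\ into a list of bricks and braces. This takes polynomial
time \cite{elp82}, and the list is unique up to multiple edges \cite{lova87}.

\smallskip
Let $G$ be bipartite and matchable. We call $X$ a \emph{bipartite shore} if one
colour has a majority of exactly one in $X$, and each edge of $\partial(X)$ meets
$X$ in a vertex of that colour. A perfect matching then pairs all the minority
vertices of $X$ inside $X$ and leaves one vertex of $X$ over. So $\partial(X)$ is
tight. Its contractions are bipartite.

\smallskip
We need two ways of combining graphs. To \emph{splice} two disjoint simple cubic
graphs, delete a vertex from each, and join the three former neighbours in one
graph to the three in the other by a matching. Next, let $G_1$ and $G_2$ be
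simple graphs of order four or more whose intersection consists of one edge $pq$
and its ends. Then both $G_1\cup G_2$ and $(G_1\cup G_2)-pq$ are called
\emph{edge sums} of $G_1$ and $G_2$.

\subsection{Cycle-extendable graphs}

A \mcg\ is \emph{\ce} if all its even cycles are conformal; the term
\emph{cycle-conformal} is also in use. A cycle of length two in a \mcg\ is always
conformal, so multiple edges have no effect on this property. The graphs $K_{2t}$
and $K_{t,t}$ are \ce. The cube is not, since it has a hexagon that misses two
nonadjacent vertices.

\smallskip
Guo and Zhang \cite{guzh94} studied the bipartite \ce\ graphs under the name
\emph{$1$-cycle resonant graphs}. They showed that a $2$-connected bipartite
graph belongs to this class exactly when no cycle leaves an odd component behind.
That criterion involves every cycle, so it gives neither a construction nor an
efficient test. Structural descriptions were later found for planar bipartite
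graphs \cite{guzh03,klsa12}. Dalwadi, Pause, Diwan and Kothari \cite{dpdk25}
characterized all planar \ce\ graphs, and raised the general question.

\begin{problem}\label{prb:general}
Characterize the \ce\ graphs. Can they be recognized in polynomial time?
\end{problem}

The closest earlier work that we know of is by Gorsky and Kuske \cite{goku26}.
They dealt with the bipartite graphs that are cubic or Pfaffian, and proposed the
following.

\begin{conjecture}\label{con:braces}
A simple brace is \ce\ if and only if it is a complete bipartite graph.
\end{conjecture}

\subsection{The bipartite \ce\ graphs}

Let $\mathcal S$ be the smallest family of graphs that contains $K_{3,3}$ and is
closed under splicing. Its members are simple, cubic and bipartite. The next
result proves Conjecture~\ref{con:braces} and solves Problem~\ref{prb:general}
for all bipartite graphs.

\begin{theorem}\label{thm:main}
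{\sc [Main Theorem]}
Let $G$ be a simple bipartite graph of order four or more.
\begin{enumerate}[(i)]
\item If $G$ is $3$-connected, then $G$ is \ce\ if and only if $G\in\mathcal S$
or $G=K_{t,t}$ for some $t\ge3$.
\item In general, $G$ is \ce\ if and only if it can be built by repeated edge
sums from members of $\mathcal S$ and graphs $K_{t,t}$ with $t\ge2$.
\end{enumerate}
\end{theorem}

Part of the proof resembles an argument of Kothari, de Carvalho, Lucchesi and Little
\cite{kcll20}. They delete an edge from an essentially $4$-edge-connected cubic
brick, show that the obstructions this creates are shores with a bipartite
structure, and then use connectivity and the number of edges leaving these shores
to determine them. We delete both ends of a carefully chosen edge. Either what
remains is complete bipartite, or it falls into four bipartite shores. In the
second case, connectivity forces exactly three edges to leave each shore. This
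is analogous to their theorem that the tight cuts of a cubic graph are
$3$-cuts. One of their lemmas is used in
Section~\ref{sec:consequences}.

\smallskip
Two further ingredients are classical. We reroute a cycle so as to optimize a
component that it leaves behind, as Tutte \cite{tutt63} did for nonseparating
cycles. We also reroute a cycle through a path joining two of its arcs, as in the
theorem of Chv\'atal and Erd\H{o}s \cite{cher72}.

\subsection{Organization and summary of this paper}

Section~\ref{sec:tight} determines how the property behaves across a tight cut.
In Section~\ref{sec:components} we show that the neighbours of a component
alternate in colour along a cycle, and use this to find the edge whose ends are
to be deleted. Section~\ref{sec:proof} contains the proof of the Main Theorem,
and Section~\ref{sec:consequences} derives the conjecture and the algorithms. We
do not solve Problem~\ref{prb:general} for nonbipartite graphs in general;
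Section~\ref{sec:family} says what is left.

\section{Conformal cycles and tight cuts}\label{sec:tight}

The fact that tight cut contractions of a \ce\ graph are \ce\ is already used in
\cite{dpdk25,goku26}. We need a converse as well, and prove both directions.

\begin{theorem}\label{thm:tight}
Let $\partial(X)$ be a tight cut of a \mcg\ $G$. Then $G$ is \ce\ if and only if
\begin{enumerate}[(i)]
\item both contractions of $\partial(X)$ are \ce, and
\item no half of an even cycle of $G$ has two edges in $\partial(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $G$ is \ce. Every half extends to a perfect matching, so (ii) holds.
For (i), it is enough to consider an even cycle $C$ of $G/\ov X$.

\smallskip
If $C$ avoids $\ov x$, take a perfect matching of $G-V(C)$. It has exactly one
edge in $\partial(X)$, so its edges with an end in $X$ form a perfect matching of
$(G/\ov X)-V(C)$.

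\smallskip
Otherwise, let $e$ and $f$ be the edges of $C$ at $\ov x$. Choose perfect
matchings of $G$ containing $e$ and $f$, respectively. Their symmetric difference
has no other edges in $\partial(X)$. It therefore contains a cycle through $e$
and $f$ whose part in $\ov X$ is a path of even length, possibly zero. Putting
this path in place of $\ov x$ turns $C$ into an even cycle $C'$ of $G$. Let $M$
be a perfect matching of $G-V(C')$. Together with the half of $C'$ that contains
$e$, it forms a perfect matching of $G$. Hence $M$ avoids $\partial(X)$, and its
edges inside $X$ show that $C$ is conformal.

\smallskip
Now assume (i) and (ii), and let $C$ be an even cycle of $G$. By (ii), either $C$
avoids $\partial(X)$, or it has one edge of $\partial(X)$ in each half. In the
second case, $C$ gives an even cycle through the new vertex in each contraction.
Thus $G[X]-V(C)$ and $G[\ov X]-V(C)$ are both matchable. In the first case we may
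assume that $V(C)\subseteq X$. A perfect matching of $(G/\ov X)-V(C)$ has one
edge $e$ in $\partial(X)$. Its union with a perfect matching of $G/X$ containing
$e$ is a perfect matching of $G-V(C)$.
\end{proof}

If $X$ is a bipartite shore, then a path in $G[X]$ between the ends of two cut
edges has even length. So a cycle with exactly two edges in $\partial(X)$ has one
in each half. This gives a simpler criterion.

\begin{corollary}\label{cor:shore}
Let $X$ be a bipartite shore of a bipartite \mcg\ $G$. Then $G$ is \ce\ if and
only if both contractions of $\partial(X)$ are \ce\ and no cycle has more than
two edges in $\partial(X)$. \qed
\end{corollary}

\begin{lemma}\label{lem:operations}
Let $G$ be a splicing or an edge sum of two bipartite \mcg s $G_1$ and $G_2$.
Then $G$ is a bipartite \mcg\ with a nontrivial tight cut. It is \ce\ if and only
if both $G_1$ and $G_2$ are.
\end{lemma}

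\begin{proof}
Clearly $G$ is bipartite. For a splicing, let $X$ be the set of remaining
vertices of $G_1$. For an edge sum along $pq$, let $X:=V(G_1)-q$. In both cases
$\partial(X)$ is nontrivial, and its contractions are $G_1$ and $G_2$ up to
multiple edges. So $G$ is matching covered by
Proposition~\ref{prp:contractions}, and $X$ is a bipartite shore.

\smallskip
By Corollary~\ref{cor:shore}, it remains to see that no cycle has four or more
edges in $\partial(X)$. For a splicing, the cut has only three edges. For an edge
sum, each cut edge is incident with $p$ or $q$. Such a cycle would thus have two
edges from $q$ to $G_1-p-q$ and two from $p$ to $G_2-p-q$. It would then have no
way of passing from $G_1$ to $G_2$.
\end{proof}

A \emph{$2$-separation} is a pair of vertices whose deletion disconnects the
graph. In a bipartite graph, we call it \emph{mixed} if its vertices have
different colours.

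\begin{lemma}\label{lem:split}
A simple bipartite \mcg\ $G$ with a mixed $2$-separation $\{p,q\}$ is an edge
sum, along $pq$, of two smaller simple bipartite \mcg s.
\end{lemma}

\begin{proof}
Let $K$ be a component of $G-p-q$. By Proposition~\ref{prp:basic}, $K$ is
matchable, so $X:=V(K)\cup\{p\}$ is a bipartite shore. The underlying simple
graphs of $G/\ov X$ and $G/X$ are the required graphs, with $\ov x$ named $q$ and
$x$ named $p$.
\end{proof}

\section{The components left by a cycle}\label{sec:components}

In this section, $G$ is a simple bipartite \ce\ graph of order four or more. Let
$C$ be a cycle and let $K$ be a component of $G-V(C)$. The \emph{attachments} of
$K$ are the vertices of $C$ with a neighbour in $K$. Two of them are
\emph{consecutive} if one of the arcs of $C$ between them has no attachment in
its interior.

\subsection{Attachments alternate}

Suppose that $x$ and $y$ are consecutive attachments, and that $P$ is a path in
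$K$ from a neighbour of $x$ to a neighbour of $y$. We may \emph{reroute} $C$
through $P$, by putting $P$ in place of the interior of the arc just mentioned.
The new cycle $C'$ still contains every attachment of $K$. Consequently, each
component of $K-V(P)$ is a component of $G-V(C')$.

\begin{lemma}\label{lem:alternate}
Consecutive attachments have different colours.
\end{lemma}

\begin{proof}
Since $C$ and $C'$ are conformal, both $K$ and $K-V(P)$ have even order. So $P$
has even order, and its ends have different colours. The same then holds for $x$
and $y$.
\end{proof}

\begin{lemma}\label{lem:mixed}
If $G$ is neither $C_4$ nor $3$-connected, then it has a mixed $2$-separation.
\end{lemma}

\begin{proof}
If $G$ is a cycle, take two vertices at distance three. Otherwise, let $\{p,q\}$
be any $2$-separation. Write $G$ as the union of two edge-disjoint connected
subgraphs that meet exactly in $p$ and $q$, each having a third vertex. As $G$ is
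$2$-connected, the blocks of either subgraph form a chain from $p$ to $q$. Some
block $B$ is not a single edge, because $G$ is not a cycle.

\smallskip
Let $p'$ and $q'$ be the two vertices at which $B$ meets the rest of $G$. They
form a $2$-separation, and they lie on a cycle $C$ of $B$. A component of
$G-V(C)$ outside $B$ has exactly $p'$ and $q'$ as attachments. By
Lemma~\ref{lem:alternate}, their colours differ.
\end{proof}

\subsection{A component of order two}

\begin{lemma}\label{lem:edge}
If $G$ is $3$-connected, then it has a cycle $C$ such that some component of
$G-V(C)$ is a single edge $uv$. This component has $2k\ge4$ attachments, which
along $C$ are adjacent to $u$ and to $v$ in turn.
\end{lemma}

\begin{proof}
Some cycle of $G$ misses a vertex. Choose a cycle $C$ and a component $K$ of
$G-V(C)$ with $|V(K)|$ as small as possible. There are at least three
attachments, and by Lemma~\ref{lem:alternate} their colours alternate. So their
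number is $2k$ for some $k\ge2$.

\smallskip
Let $x$ and $y$ be any consecutive attachments. Each path in $K$ from a neighbour
of $x$ to a neighbour of $y$ spans $K$, since otherwise rerouting would leave a
smaller component. A shortest such path is induced. Hence $K$ is itself a path,
and only its ends have neighbours on $C$. As $G$ has minimum degree at least
three, this path has no inner vertex. Its order is even, so it is an edge $uv$.
The colour of an attachment determines which of $u$ and $v$ it is adjacent to.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Until Section~\ref{sec:induction}, $G$ is a simple $3$-connected bipartite \ce\
graph, and $C$, $u$, $v$ and $k$ are as in Lemma~\ref{lem:edge}.

\begin{notation}\label{not:frame}
Fix a direction of $C$. We write $C[a,b]$ for the arc from $a$ to $b$, and use a
round bracket to omit an end. The attachments of the edge $uv$ are the
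\emph{terminals} $x_1,\dots,x_{2k}$, listed in order with indices modulo $2k$.
The odd terminals are adjacent to $v$, and the even ones to $u$. The
\emph{segment} $S_i$ is $C[x_i,x_{i+1}]$, and its interior is
$S_i^\circ:=C(x_i,x_{i+1})$. An \emph{ear} is a path of $G-u-v$ that joins two
distinct vertices of $C$ and has no edge or inner vertex on $C$.
\end{notation}

We may shift the indices or reverse the direction of $C$, exchanging the names
$u$ and $v$ where necessary. These symmetries will be used freely.

\subsection{The ears of $C$}

We know all the neighbours of $u$ and of $v$, so we can tell when a cycle
isolates one of them. Call a path of $G-u-v$ \emph{forbidden} if its ends are two
terminals of one colour and it contains every terminal of the other colour.

\begin{lemma}\label{lem:forbidden}
There is no forbidden path.
\end{lemma}

\begin{proof}
We may assume that the ends of such a path are even terminals. Adding $u$ gives a
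cycle that avoids $v$ and contains all the neighbours of $v$. That cycle is not
conformal.
\end{proof}

\begin{lemma}\label{lem:parity}
No ear joins two terminals of the same colour. If an ear has one end in
$S_i^\circ$, then its other end lies in $S_i$, or in $S_j^\circ$ for some
$j\not\equiv i\pmod2$.
\end{lemma}

\begin{proof}
Let $P$ be an ear from $s\in S_i$ to $t\in S_j$, where $S_i\ne S_j$ and
$i\equiv j\pmod2$. If $s\ne x_{i+1}$ and $t\ne x_{j+1}$, then
\[
C[x_{i+1},t]\ \cup\ P\ \cup\ C[x_{j+1},s]
\]
is a path from $x_{i+1}$ to $x_{j+1}$ through all the terminals, and so it is
forbidden. Thus $s=x_{i+1}$ or $t=x_{j+1}$. Reversing $C$ shows that $s=x_i$ or
$t=x_j$. Therefore $(s,t)$ is $(x_i,x_{j+1})$ or $(x_{i+1},x_j)$, a pair of
terminals of different colours. Both statements follow, because the segments
whose indices have a given parity together contain every terminal.
\end{proof}

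The next lemma narrows the possibilities further.

\begin{lemma}\label{lem:local}
If an ear has one end in $S_i^\circ$, then its other end lies in
$S_{i-1}^\circ\cup S_i\cup S_{i+1}^\circ$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:parity} and symmetry, some ear $P$ joins
$s\in S_1^\circ$ to $t\in S_j^\circ$, where $j$ is even and $4\le j\le2k-2$.
Keeping $j$ fixed, choose $P$ so that $s$ is as close to $x_1$ along $S_1$ as
possible. Consider the cycle
\[
D:=C[s,x_j]\ \cup\ x_jux_{2k}\ \cup\ C[t,x_{2k}]\ \cup\ P .
\]
The vertices of $C$ that it misses are those of $C(x_j,t)$ and $C(x_{2k},s)$. Let
$K$ be the component of $G-V(D)$ that contains $v$. The only neighbour of $v$ off
$D$ is $x_1$. So $K-v$ is connected and contains $C(x_{2k},s)$.

\smallskip
Both $x_{j-1}$ and $u$ are attachments of $K$ on $D$, and they have the same
colour. By Lemma~\ref{lem:alternate}, $K$ has an attachment
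$z\in C(x_{j-1},x_j]$. This vertex is not adjacent to $v$. Let $Q$ be a shortest
path from $z$ to $C(x_{2k},s)$ whose vertices other than $z$ lie in $K-v$, and
let $z'$ be its other end.

\smallskip
If $Q$ met $C(x_j,t)$, then its part after the last such meeting would be an ear
from $S_j^\circ$ to $z'$. Lemma~\ref{lem:parity} would place $z'$ in $S_1^\circ$,
where it is closer to $x_1$ than $s$ is. This contradicts the choice of $P$.
Hence $Q$ is an ear, and it is disjoint from $P$.

\smallskip
Since $z\in S_{j-1}$, where $j-1$ is odd and at least three,
Lemma~\ref{lem:parity} shows that $z'\notin S_1^\circ$. So
$z'\in C(x_{2k},x_1]$. Now
\[
C[x_2,z]\ \cup\ Q\ \cup\ C[z',s]\ \cup\ P\ \cup\ C[t,x_{2k}]
\]
is a path from $x_2$ to $x_{2k}$ through every odd terminal, contrary to
Lemma~\ref{lem:forbidden}.
\end{proof}

\subsection{The complete bipartite graphs}

\begin{proposition}\label{prp:complete}
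If $k\ge3$, then $G=K_{k+1,k+1}$.
\end{proposition}

\begin{proof}
We first find some ears, and then use them to exclude others.

\begin{assertion}\label{ast:chords}
Any two terminals of different colours that are not the ends of a segment are
joined by an ear.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{ast:chords}]
We may assume that the terminals are $x_1$ and $x_j$, with $j$ even and
$4\le j\le2k-2$. Let $D:=C[x_2,x_{2k}]\cup x_2ux_{2k}$, and let $K$ be the
component of $G-V(D)$ that contains $v$. As before, $K-v$ is connected and
contains $C(x_{2k},x_2)$.

\smallskip
The attachments $x_{j-1}$ and $x_{j+1}$ of $K$ have the same colour. By
Lemma~\ref{lem:alternate}, there is an attachment $z\in C(x_{j-1},x_{j+1})$, and
it is not adjacent to $v$. A shortest path from $z$ through $K-v$ to
$C(x_{2k},x_2)$ is an ear; call its other end $z'$. If $z'\ne x_1$, then
Lemma~\ref{lem:local} places $z$ in $C(x_{2k-1},x_3)$, which is false. If
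$z\ne x_j$, then the same lemma places the terminal $z'=x_1$ in
$S_{j-1}\cup S_j$, which is also false.
\end{proof}

\begin{assertion}\label{ast:nobypass}
An ear with one end in $S_i^\circ$ has both ends in $S_i$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{ast:nobypass}]
Otherwise, by Lemma~\ref{lem:local} and symmetry, some ear $P$ joins
$s\in S_{2k}^\circ$ to $t\in S_1^\circ$. By Assertion~\ref{ast:chords}, there is
an ear $Q$ from $x_1$ to $x_4$. If $P$ and $Q$ met, their union would contain an
ear from $t$ to $x_4$, contrary to Lemma~\ref{lem:local}. So they are disjoint,
and
\[
Q\ \cup\ C[x_4,s]\ \cup\ P\ \cup\ C[t,x_3]
\]
is a forbidden path from $x_1$ to $x_3$.
\end{proof}

By Assertion~\ref{ast:nobypass}, the pair $\{x_i,x_{i+1}\}$ separates $S_i^\circ$
from $u$. As $G$ is $3$-connected, $S_i^\circ$ is empty. Thus every vertex of $C$
is a terminal. A component of $G-u-v-V(C)$ would have at least three attachments,
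two of them of the same colour, contrary to Lemma~\ref{lem:parity}. So $G$ has no
vertices besides $u$, $v$ and the terminals. Every ear is then an edge, and
Assertion~\ref{ast:chords} shows that $G$ is complete bipartite.
\end{proof}

\subsection{Four bipartite shores}

\begin{proposition}\label{prp:shores}
If $k=2$, then $V(G)-u-v$ can be partitioned into bipartite shores
$X_1,X_2,X_3,X_4$ such that $x_i\in X_i$ and each $\partial(X_i)$ is a $3$-cut.
\end{proposition}

\begin{proof}
A \emph{bridge} is either a chord of $C$, or a component of $G-u-v-V(C)$ together
with its edges to $C$. The \emph{feet} of a bridge are its vertices on $C$. Any
two feet are joined by an ear within the bridge.

\smallskip
If all the feet of a bridge are terminals, then Lemma~\ref{lem:parity} shows that
they are the two ends of a segment. If a foot lies in the interior of a segment
and another lies outside that segment, then by Lemma~\ref{lem:local} there are
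feet in both $S_{i-1}^\circ$ and $S_i^\circ$ for some $i$. Applying the lemma to
each of these two confines all the feet to $C(x_{i-1},x_{i+1})$. We say that such
a bridge \emph{bypasses} $x_i$. So each bridge either has all its feet in one
segment or bypasses a terminal.

\begin{assertion}\label{ast:cutvertices}
There are vertices $y_i\in S_i$ such that each bridge has all its feet in one of
the four arcs $T_i:=C[y_{i-1},y_i]$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{ast:cutvertices}]
Let $R$ be the union of $S_1$ and the bridges whose feet all lie in $S_1$. Add a
new vertex $p$, adjacent to those vertices of $S_1^\circ$ that are joined by an
ear to $S_4^\circ$. Add a new vertex $q$, adjacent to those vertices of
$S_1^\circ$ that are joined by an ear to $S_2^\circ$.

\smallskip
Suppose that the resulting graph has two disjoint paths from $\{x_1,p\}$ to
$\{x_2,q\}$. Replace their edges at $p$ and $q$ by corresponding ears, ending at
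$t\in S_4^\circ$ and $t'\in S_2^\circ$. These ears lie in bridges outside $R$.
They have no common inner vertex, because no ear joins $t$ to $t'$. We obtain
disjoint paths $W$ and $W'$ of $G-u-v$ from $\{x_1,t\}$ to $\{x_2,t'\}$ that meet
$S_2\cup S_3\cup S_4$ only in their ends. Let $W$ be the one that starts at
$x_1$. If $W$ ends at $x_2$, then
\[
W\ \cup\ C[x_2,t']\ \cup\ W'\ \cup\ C[x_3,t]
\]
is a forbidden path from $x_1$ to $x_3$. If $W$ ends at $t'$, then
\[
W'\ \cup\ C[t,x_1]\ \cup\ W\ \cup\ C[t',x_4]
\]
is a forbidden path from $x_2$ to $x_4$. Both are impossible.

\smallskip
By Menger's Theorem, some vertex $y_1$ meets all the paths from $\{x_1,p\}$ to
$\{x_2,q\}$. It lies on $S_1$, which is one of these paths. It follows that each
bridge in $R$ has all its feet in $C[x_1,y_1]$ or all in $C[y_1,x_2]$. It also
follows that the feet on $S_1$ of a bridge bypassing $x_1$ lie in $C[x_1,y_1]$,
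and those of a bridge bypassing $x_2$ lie in $C[y_1,x_2]$. Choosing $y_2$, $y_3$
and $y_4$ in the same way gives the assertion.
\end{proof}

Assign each bridge to one arc $T_i$ that contains its feet. Obtain the path $A_i$
from $T_i$ by deleting each end whose colour differs from that of $x_i$. The four
paths $A_i$ partition $V(C)$. The path $A_i$ contains $x_i$, and its ends have
the colour of $x_i$. Let $X_i$ consist of the vertices of $A_i$ and the vertices
off $C$ of the bridges assigned to $T_i$. These sets partition $V(G)-u-v$.

\begin{assertion}\label{ast:shores}
Each $X_i$ is a bipartite shore. No edge joins $X_i$ to $X_{i+2}$, and every edge
between $X_i$ and $X_{i+1}$ is incident with $y_i$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{ast:shores}]
Each edge of $G-u-v$ belongs to some arc $T_i$ or to a bridge assigned to it, and
then its ends lie in $X_i\cup\{y_{i-1},y_i\}$. If $y_{i-1}$ or $y_i$ lies outside
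$X_i$, then its colour differs from that of $x_i$, and it lies in $X_{i-1}$ or
$X_{i+1}$, respectively. So the edge either has both ends in $X_i$, or it joins a
vertex of $X_i$ coloured like $x_i$ to $y_{i-1}\in X_{i-1}$ or to
$y_i\in X_{i+1}$. This proves the second sentence. The only edge from $X_i$ to
$\{u,v\}$ is incident with $x_i$. Hence every edge of $\partial(X_i)$ meets $X_i$
in a vertex coloured like $x_i$.

\smallskip
Let $D$ be the cycle obtained from $C$ by putting the edge $uv$ in place of
$S_{i+1}^\circ$. It contains $T_i$, so $X_i-V(A_i)$ induces a union of components
of $G-V(D)$. As $D$ is conformal, this set has equally many vertices of each
colour. The path $A_i$ gives the colour of $x_i$ a majority of one.
\end{proof}

\begin{assertion}\label{ast:oneedge}
Exactly one edge joins $X_i$ to $X_{i+1}$.
\end{assertion}

\begin{proof}[Proof of Assertion~\ref{ast:oneedge}]
One such edge lies on $C$. Suppose that there is another. By symmetry and
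Assertion~\ref{ast:shores}, we may assume that $y_1$ lies in $X_1$ and has two
neighbours in $X_2$. It is then the only vertex of $X_1$ with a neighbour in
$X_2$. Form a graph $J$ from the edges of $G$ that have an end in $X_2$, by
identifying their ends in $X_3$ to a single vertex $\alpha$. The vertex set of
$J$ is $X_2\cup\{y_1,u,\alpha\}$.

\smallskip
We claim that $J$ has paths from $y_1$ to $u$ and to $\alpha$ that share only
$y_1$. If not, Menger's Theorem gives a vertex $z\ne y_1$ that meets all the
paths from $y_1$ to $\{u,\alpha\}$. Since $G[X_2]$ is connected, $z$ lies in
$X_2$. Let $w\ne z$ be a neighbour of $y_1$ in $X_2$. The component of $J-y_1-z$
containing $w$ contains neither $u$ nor $\alpha$. So $\{y_1,z\}$ is a
$2$-separation of $G$, a contradiction.

\smallskip
The two paths combine to a path of $G$ from $u$ to $X_3$ with four edges in
$\partial(X_2)$. Continue it inside the connected graph $G[X_3\cup X_4]$ to
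$x_4$, and return to $u$. The resulting cycle contradicts
Corollary~\ref{cor:shore}.
\end{proof}

So $\partial(X_i)$ has one edge to $X_{i-1}$, one to $X_{i+1}$ and one to
$\{u,v\}$. Proposition~\ref{prp:shores} follows.
\end{proof}

\subsection{The induction}\label{sec:induction}

Deleting the vertices of a cycle from $K_{t,t}$ leaves a complete bipartite graph
with equal classes. So $K_{t,t}$ is \ce, and Lemma~\ref{lem:operations} gives the
``if'' part of both statements of the Main Theorem. We prove the converses by
induction on the order of a \ce\ graph $G$.

\medskip
\noindent(i) Let $G$ be $3$-connected, and apply Lemma~\ref{lem:edge}. If
$k\ge3$, we are done by Proposition~\ref{prp:complete}. If $k=2$ and the four
shores of Proposition~\ref{prp:shores} are singletons, then $G=K_{3,3}$.
Otherwise $G$ has a bipartite shore $X$ for which $\partial(X)$ is a nontrivial
$3$-cut.

\smallskip
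Both shores have at least three vertices. If two edges of the cut had a common
end in one shore, then at most two vertices would separate the rest of that shore
from the other one. So $\partial(X)$ is a matching, and its contractions are
simple.

\smallskip
The contractions are also $3$-connected. Indeed, a $2$-separation of $G/\ov X$
that avoids $\ov x$ would be a $2$-separation of $G$. If $\{\ov x,z\}$ were one,
then each of at least two components of $G[X]-z$ would need two edges of
$\partial(X)$. The argument for $G/X$ is the same.

\smallskip
By Corollary~\ref{cor:shore}, both contractions are \ce. Each has a vertex of
degree three, so the induction hypothesis places both in $\mathcal S$. The graph
$G$ is a splicing of them, and hence $G\in\mathcal S$.

\medskip
\noindent(ii) There is nothing more to prove if $G$ is $3$-connected or is
$C_4=K_{2,2}$. Otherwise $G$ has a mixed $2$-separation, by
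Lemma~\ref{lem:mixed}. By Lemmas~\ref{lem:split} and~\ref{lem:operations}, it is
an edge sum of two smaller simple bipartite \ce\ graphs. The induction hypothesis
applies to both of them, and the Main Theorem is proved. \qed

\section{Consequences of the Main Theorem}\label{sec:consequences}

By Lemma~\ref{lem:operations}, a graph built with at least one splicing or edge
sum is not a brace. Since the only simple brace of order two is $K_{1,1}$, we
obtain Conjecture~\ref{con:braces}.

\begin{corollary}\label{cor:braces}
The simple \ce\ braces are exactly the graphs $K_{t,t}$ with $t\ge1$. \qed
\end{corollary}

\begin{corollary}\label{cor:algorithm}
One can decide in polynomial time whether a bipartite graph is \ce.
\end{corollary}

\begin{proof}
Check that the graph is matching covered, and pass to its underlying simple graph
$G$. Then proceed as follows.
\begin{enumerate}[(a)]
\item If $G$ is complete bipartite, accept.
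\item If $G$ has a mixed $2$-separation, split $G$ as in Lemma~\ref{lem:split}
and test both parts.
\item If $G$ is cubic and $3$-connected and has a nontrivial $3$-cut, test both
contractions of that cut.
\item If none of these applies, reject.
\end{enumerate}
In step (c), counting the edges at each colour class of a shore shows that it is
a bipartite shore. So, by Lemma~\ref{lem:operations} and
Corollary~\ref{cor:shore}, steps (b) and (c) replace $G$ by two graphs that are
both \ce\ exactly when $G$ is. Step (d) is justified by Lemma~\ref{lem:mixed} and
Theorem~\ref{thm:main}(i). A split turns a graph of order $n$ into two graphs of
order at least four whose orders sum to $n+2$. So fewer than $n$ splits occur,
and each can be found by exhaustive search in polynomial time.
\end{proof}

We turn to graphs that need not be bipartite. Kawarabayashi, Reed and Wollan
\cite{krw11} proved that, for any fixed number of pairs of vertices, one can
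decide in polynomial time whether the pairs can be joined by disjoint paths whose
lengths have prescribed parities.

\begin{corollary}\label{cor:bricks}
If \ce\ bricks can be recognized in polynomial time, then so can all \ce\ graphs.
\end{corollary}

\begin{proof}
Carry out a tight cut decomposition, and test condition (ii) of
Theorem~\ref{thm:tight} at each step. Two disjoint edges lie in a common half of
an even cycle exactly when the ends of one can be joined to the ends of the other
by two disjoint paths of odd length. So the test takes polynomial time. The
braces at the end are handled by Corollary~\ref{cor:braces}.
\end{proof}

A matchable graph is \emph{Pfaffian} if it can be oriented so that each conformal
even cycle has an odd number of edges in either direction of traversal. Every
matchable planar graph is Pfaffian. An \emph{even theta} is the union of three
internally disjoint paths of even length with the same two ends. Kothari,
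de Carvalho, Lucchesi and Little \cite[Section 4]{kcll20} showed that a matchable
graph is not Pfaffian if it contains an even theta whose three cycles are all
conformal. By the grid theorem and a result of Thomassen \cite{thom88}, there is
a constant $w$ such that every graph of treewidth greater than $w$ contains an
even theta.

\begin{corollary}\label{cor:pfaffian}
Every Pfaffian \ce\ graph has treewidth at most $w$. Given a graph that is known
to be Pfaffian, one can decide in polynomial time whether it is \ce.
\end{corollary}

\begin{proof}
The cycles of an even theta are even, so in a \ce\ graph they are conformal. This
proves the first statement. For the second, find a tree decomposition of width at
most $w$, or else reject; this takes linear time \cite{bodl96}. An even cycle is
a cycle that is the union of two matchings. So being \ce\ can be expressed in
monadic second-order logic with quantification over sets of vertices and edges.
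By Courcelle's Theorem \cite{cour90}, every such property can be decided in
linear time on graphs of bounded treewidth.
\end{proof}

\section{An infinite family of bricks}\label{sec:family}

The argument just given applies to every graph with no even theta. In view of
Corollary~\ref{cor:bricks}, what remains of the algorithmic part of
Problem~\ref{prb:general} is the case of bricks that contain an even theta. One
might hope, by analogy with Corollary~\ref{cor:braces}, that the large \ce\ ones
are complete graphs. That is not so.

\smallskip
For $t\ge3$, let $K_{t,t}^+$ be obtained from $K_{t,t}$ by adding one edge inside
each colour class. It contains $K_{2,3}$, which is an even theta.

\begin{proposition}
The graph $K_{t,t}^+$ is a \ce\ brick.
\end{proposition}

\begin{proof}
The graph is $3$-connected. Deleting any two vertices leaves it matchable: if
both are in one class, use the added edge in the other class. By the theorem of
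Edmonds, Lov\'asz and Pulleyblank \cite{elp82}, these two properties make it a
brick. An even cycle contains both added edges or neither. In either case it has
equally many vertices in the two classes, so it is conformal.
\end{proof}

We do not know whether $K_{2t}$ and $K_{t,t}^+$ are the only simple \ce\ bricks
of large treewidth. If they are, then Corollary~\ref{cor:bricks} and Courcelle's
Theorem give a polynomial-time algorithm for all graphs.

\end{document}
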